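\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}

\begin{document}
\title[A short proof of Warnaar's summation formula]
{A short proof of Warnaar's multivariable\\ elliptic summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $C_n$ elliptic Jackson summation conjectured
by Warnaar and first proved by Rosengren. The zeros of the sum are found from the
one-variable residue theorem and the pigeonhole principle, and they determine
the sum.
\end{abstract}
\maketitle

\section{Introduction}

In an elliptic hypergeometric series, the ratio of consecutive terms is an
elliptic function of the summation index. Frenkel and Turaev \cite{ft} met such
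series in the study of solvable lattice models, and found that Jackson's
${}_8W_7$ summation has an analogue at this level. Warnaar \cite{w}
conjectured an extension of their formula to $n$ variables, stated below as
Theorem~\ref{t}. The sum runs over the partitions contained in an $n\times N$
rectangle, and involves a second base $x$ besides $q$. It is the discrete
counterpart of the elliptic Selberg integral.

Several proofs are known. The first, due to Rosengren \cite{r1}, is an
induction on $N$. Each step makes two uses of another $C_n$ summation, which
Warnaar had derived from a determinant evaluation. Van Diejen and Spiridonov
\cite{ds} settled the trigonometric case and reduced the general case to the
elliptic Selberg integral, later evaluated by Rains \cite{ra2}. Rains
\cite{ra1} and Coskun and Gustafson \cite{cg} obtained the formula within their
theories of $BC_n$ interpolation functions. Ito and Noumi \cite{in} gave a
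self-contained proof: they construct an interpolation basis in a space of
symmetric theta functions of $n$ variables, establish two-term relations for
the corresponding weighted sums, and iterate the resulting difference equation.
For $x=q$ there are simple determinantal proofs \cite{s,r3}.

The aim of this note is to give a proof that needs none of these tools.
As functions of one parameter, the two sides of the formula are elliptic, and
the poles of the sum are visibly among those of the product. So it is enough to
show that the sum vanishes where the product does. For this we may take
$x=q^k$, with $k$ a positive integer. The terms then become residues, located at
configurations of $n$ points that lie at least $k$ steps apart in a geometric
progression. The residue theorem moves the points to two other progressions,
and these have room for only $n-1$ of them.

There is no induction on $n$ or $N$, and no auxiliary multivariable identity.
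We do not even use the Frenkel--Turaev sum or the addition formula for
theta functions. The only facts required about elliptic functions are
Liouville's theorem and the residue theorem, both in one variable.

The ideas come from the literature on constant term identities. Gessel and Xin
\cite{gx} proved the $q$-Dyson identity by finding all its roots in one
parameter, using partial fractions and a counting argument; see \cite{glxz,xz}
for the Morris and $q$-Morris identities. Summing over a grid on which only
well-separated points contribute is the interpolation method of Karasev and
Petrov \cite{kp}, applied to Selberg-type integrals by K\'arolyi, Nagy, Petrov
and Volkov \cite{knpv}. The reduction to integer $k$ goes back to Selberg
\cite{se}. Finally, the one-variable relation \eqref{one} is an instance of a
known theta function identity, see \cite[Lemma 4.14]{g} and
\cite[\S 4]{r2}; we include its short proof. As far as we know, these ideas have
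not been applied to Warnaar's sum before.

\section{Notation and statement of results}

We keep the notation of \cite{r1}. Fix $p$ with $|p|<1$, and let
$$E(z)=\prod_{j=0}^\infty(1-zp^j)(1-p^{j+1}/z),\qquad
(u;q)_m=\prod_{j=0}^{m-1}E(uq^j),\quad m\geq 0.$$
Negative subscripts are defined by $(u;q)_{-m}=1/(uq^{-m};q)_m$. For integers
$n\geq 1$ and $N\geq 0$, let $\La_{nN}$ be the set of $\la\in\Z^n$ with
$N\geq\la_1\geq\dots\geq\la_n\geq 0$, and put
$$(u;q,x)_\la=\prod_{i=1}^n(ux^{1-i};q)_{\la_i},\qquad N^n=(N,\dots,N).$$
A list of arguments stands for a product, as in $E(u,v)=E(u)E(v)$ and
$(u,v;q)_m=(u;q)_m(v;q)_m$.

It is convenient to split the summand into two factors,
$$P_\la=\prod_{i=1}^n\left(q^{\la_i}\,
\frac{E(ax^{2-2i}q^{2\la_i})}{E(ax^{2-2i})}\right)
\frac{(ax^{1-n},b,c,d,e,q^{-N};q,x)_\la}
{(qx^{n-1},aq/b,aq/c,aq/d,aq/e,aq^{N+1};q,x)_\la}$$
and
\begin{multline*}
Q_\la=\prod_{i=1}^n x^{2(i-1)\la_i}\prod_{1\leq i<j\leq n}
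\left(\frac{E(x^{j-i}q^{\la_i-\la_j})}{E(x^{j-i})}\,
\frac{(x^{j-i+1};q)_{\la_i-\la_j}}{(qx^{j-i-1};q)_{\la_i-\la_j}}\right.\\
\times\left.\frac{E(ax^{2-i-j}q^{\la_i+\la_j})}{E(ax^{2-i-j})}\,
\frac{(ax^{3-i-j};q)_{\la_i+\la_j}}{(aqx^{1-i-j};q)_{\la_i+\la_j}}\right).
\end{multline*}
The formula of Warnaar and Rosengren reads as follows.

\begin{theorem}\label{t}
If $bcdex^{n-1}=a^2q^{N+1}$, then
\begin{equation}\label{w}
\sum_{\la\in\La_{nN}}P_\la Q_\la
=\frac{(aq,aq/bc,aq/bd,aq/cd;q,x)_{N^n}}
{(aq/b,aq/c,aq/d,aq/bcd;q,x)_{N^n}}.
\end{equation}
\end{theorem}

In Section \ref{ps} we deduce the theorem from the following special case,
which is proved directly in Section \ref{vs}.

\begin{lemma}\label{l}
Let $r$ and $s$ be integers with $1\leq r\leq n$ and $1\leq s\leq N$. If
$bcdex^{n-1}=a^2q^{N+1}$ and $bc=aq^sx^{1-r}$, then
$\sum_{\la\in\La_{nN}}P_\la Q_\la=0$.
\end{lemma}

Both statements are meant for all non-zero complex parameters such that no
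denominator vanishes. With denominators cleared, they are identities between
holomorphic functions, so it suffices to prove them for a dense set of
parameters. In particular, we assume that $p\neq 0$. We call a list of numbers
\emph{independent} if no non-trivial Laurent monomial in them equals $1$.

The function $E$ is holomorphic on $\C^*=\C\setminus\{0\}$. Its zeros are simple
and form the set $p^\Z$, and
\begin{equation}\label{qp}
E(pz)=E(1/z)=-z^{-1}E(z).
\end{equation}
A meromorphic function $g$ on $\C^*$ is \emph{elliptic} if $g(pz)=g(z)$. Such a
function is constant if it has no poles, and the residues of $g(z)\,dz/z$ on
$\C^*/p^\Z$ add up to zero.

\section{Proof of Theorem \ref{t}}\label{ps}

Fix $a,c,d,q,x$ so that $a,c,d,q,x,p$ are independent. Put $e=\kappa/b$, where
$\kappa=a^2q^{N+1}x^{1-n}/cd$, and write $L(b)$ and $R(b)$ for the left and
right sides of \eqref{w}. Let
$$U=\{q^{s-1}x^{1-r}:\ 1\leq r\leq n,\ 1\leq s\leq N\}.$$
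Up to a non-zero constant factor, $R(b)$ equals
$$\prod_{u\in U}\frac{E(aqu/bc,aqu/bd)}{E(aqu/b,aqu/bcd)}.$$
By \eqref{qp}, $R$ is elliptic. Modulo $p^\Z$, it has simple zeros at $aqu/c$ and
$aqu/d$ and simple poles at $aqu$ and $aqu/cd$, where $u\in U$, and no others.
These $4nN$ points are distinct from each other and from $1$.

Each term of $L(b)$ is a constant times a product of the factors
$$\frac{E(bu,\kappa u/b)}{E(aqu/b,aqub/\kappa)},$$
with $u$ running over a subset of $U$. By \eqref{qp}, these factors are
elliptic. Their poles are at $b=aqu$ and at $b=\kappa/aqu=aqu'/cd$, where
$u'=q^{N-1}x^{1-n}/u$ is again in $U$. Hence $L$ is elliptic, and its poles are
simple and among those of $R$. Moreover, $L$ vanishes at the points $aqu/c$ by
Lemma \ref{l}. Since the sum is symmetric in $c$ and $d$, it also vanishes at the
points $aqu/d$.

Thus $L/R$ is an elliptic function without poles, that is, a constant.
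At $b=1$, the factor $(b;q,x)_\la$ kills every term except the one with
$\la=0$, so $L(1)=1$. Since also $R(1)=1$, we conclude that $L=R$.\qed

\section{Vanishing}\label{vs}

We now prove Lemma \ref{l}. Its hypotheses say that
$$c=aq^sx^{1-r}/b,\qquad e=aq^{N+1-s}x^{r-n}/d,$$
so the sum, with denominators cleared, is a holomorphic function of
$(a,b,d,q,x)\in(\C^*)^5$. It is enough to show that it vanishes when $|q|=|x|=1$.
The pairs $(q,q^k)$, where $k\geq 1$ and $q$ is a point of the unit circle other
than a root of unity, are dense in this torus. We may therefore assume that
$$x=q^k,\qquad k\geq 1,\qquad a,b,d,q,p\ \text{ independent}.$$
No denominator in $P_\la Q_\la$ then vanishes, as those free of $a$, $b$, $d$
are products of factors $E(q^m)$ with $m\geq 1$.

Introduce the integers
$$\alpha=k(r-1)-(s-1),\qquad \beta=k(n-r)-(N-s),\qquad \gamma=k(n-1)+N+1.$$
They satisfy
\begin{equation}\label{pair}
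bc\,q^\alpha=de\,q^\beta=q^{-N}ax^{1-n}\,q^\gamma=aq,\qquad
\alpha+\beta+\gamma=2k(n-1)+2.
\end{equation}
Define
$$f(z)=\frac{z\,E(az^2)}
{(bz,cz;q)_\alpha\,(dz,ez;q)_\beta\,(q^{-N}z,ax^{1-n}z;q)_\gamma}$$
and
$$\Delta(z_1,\dots,z_n)=\prod_{1\leq i<j\leq n}
z_j^{2k}\,\phi(z_i/z_j)\,\phi(az_iz_j),\qquad
\phi(u)=E(u)\prod_{|l|<k}E(q^lu).$$
By \eqref{qp}, $\phi(1/u)=u^{-2k}\phi(u)$, so $\Delta$ is symmetric. Note also
that
\begin{equation}\label{gap}
\Delta(z_1,\dots,z_n)=0\quad\text{if }z_i=q^lz_j
\text{ for some }i\neq j\text{ and }|l|<k.
\end{equation}

We first apply the residue theorem in one variable. Let us call a function of
the form $z\mapsto E(vz,az/v)$ a \emph{block}. If $BCq^l=aq$, then
$(Bz,Cz;q)_l$ is the product of the $l$ blocks with $v=B,Bq,\dots,Bq^{l-1}$;
for negative $l$ it is the reciprocal of a product of $-l$ blocks.
By \eqref{pair}, this applies to all three pairs in the denominator of $f$.
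Hence, modulo $p^\Z$, the poles of $f$ are the points $y$ and $1/ay$ with
$y\in X\cup Y$, where
\begin{align*}
X&=\{q^m:\ -k(n-1)\leq m\leq N\},\\
Y&=\{q^{-j}/b:\ 0\leq j<\alpha\}\cup\{q^{-j}/d:\ 0\leq j<\beta\}.
\end{align*}
(Either part of $Y$ may be empty.) By independence, these poles are distinct and
simple. Let $\rho(y)\neq 0$ be the residue of $f(z)\,dz/z$ at $y$.

Fix $z_2,\dots,z_n\in\C^*$ and put $g(z)=f(z)\Delta(z,z_2,\dots,z_n)$. Each
$\phi(z/z_j)\phi(azz_j)$ is a product of $2k$ blocks. So, by \eqref{pair}, $g$ is
a constant times $zE(az^2)$ times a quotient of blocks, with two more blocks in
the denominator than in the numerator. By \eqref{qp}, the substitutions
$z\mapsto pz$ and $z\mapsto 1/az$ both multiply a block by $(az^2)^{-1}$, while
they multiply $zE(az^2)$ by $(az^2)^{-2}$ and $-(az^2)^{-2}$, respectively.
Therefore $g(z)\,dz/z$ is invariant under both substitutions. It follows that its
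residues at $y$ and $1/ay$ agree, and that the sum of all its residues on
$\C^*/p^\Z$ is zero. That is,
\begin{equation}\label{one}
\sum_{y\in X}\rho(y)\,\Delta(y,z_2,\dots,z_n)
=-\sum_{y\in Y}\rho(y)\,\Delta(y,z_2,\dots,z_n).
\end{equation}

Since $\Delta$ is symmetric, we can use \eqref{one} in each variable in turn.
With $W(z)=\rho(z_1)\dotsm\rho(z_n)\Delta(z_1,\dots,z_n)$, this gives
\begin{equation}\label{move}
\sum_{z\in X^n}W(z)=(-1)^n\sum_{z\in Y^n}W(z).
\end{equation}
Now $\alpha\leq k(r-1)$ and $\beta\leq k(n-r)$, because $1\leq s\leq N$.
Hence $Y$ is covered by $(r-1)+(n-r)=n-1$ sets of the form
$\{y,yq,\dots,yq^{k-1}\}$. Any $z\in Y^n$ has two coordinates in the same one of
these sets, so $W(z)=0$ by \eqref{gap}. Thus the right side of \eqref{move} is
zero.

It remains to recognize the left side. By \eqref{gap}, a point
$(q^{m_1},\dots,q^{m_n})\in X^n$ can only contribute if the exponents differ
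pairwise by at least $k$. Arranging them in decreasing order and writing
$m_i=\la_i-k(i-1)$, we see that such points are precisely the permutations of
$$z^\la=(q^{\la_1},\,q^{\la_2}x^{-1},\dots,\,q^{\la_n}x^{1-n}),
\qquad\la\in\La_{nN}.$$
Hence $n!\sum_\la W(z^\la)=0$. Since $\Delta(z^0)\neq 0$ by independence, the
lemma will follow once we check that
\begin{equation}\label{id}
P_\la=\prod_{i=1}^n\frac{\rho(q^{\la_i}x^{1-i})}{\rho(x^{1-i})},\qquad
Q_\la=\frac{\Delta(z^\la)}{\Delta(z^0)}.
\end{equation}
Both equalities come from the rule
\begin{equation}\label{sw}
\frac{(u;q)_l}{(uq^m;q)_l}=\frac{(u;q)_m}{(uq^l;q)_m},\qquad l,m\in\Z,
\end{equation}
which expresses the two ways of splitting $(u;q)_{l+m}$.

Applying \eqref{sw} to the six symbols in $f$ and using \eqref{pair}, we get
$$\frac{f(q^mz)}{f(z)}=q^m\,\frac{E(az^2q^{2m})}{E(az^2)}\,
\frac{(bz,cz,dz,ez,q^{-N}z,ax^{1-n}z;q)_m}
{(aqz/c,aqz/b,aqz/e,aqz/d,qx^{n-1}z,aq^{N+1}z;q)_m}.$$
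Take $m=\la_i$ and let $z\to x^{1-i}$. The left side tends to
$\rho(q^{\la_i}x^{1-i})/\rho(x^{1-i})$, and the product over $i$ of the right
sides tends to $P_\la$.

Similarly, since $\phi(u)=E(u)\,(qu/x;q)_{2k-1}$, the case $l=2k-1$ of \eqref{sw}
gives
$$\frac{\phi(q^mu)}{\phi(u)}=\frac{E(q^mu)}{E(u)}\,\frac{(xu;q)_m}{(qu/x;q)_m}.$$
The choices $(u,m)=(x^{j-i},\la_i-\la_j)$ and $(u,m)=(ax^{2-i-j},\la_i+\la_j)$
yield the factor of $Q_\la$ indexed by $i<j$. The powers $z_j^{2k}$ in $\Delta$
supply the remaining factor $\prod_{i<j}q^{2k\la_j}=\prod_jx^{2(j-1)\la_j}$.
This proves \eqref{id}, and with it Lemma \ref{l} and Theorem~\ref{t}.\qed

\end{document}
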